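# Countable-dimensional representations of Mackey Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all representations of countable dimension of the Mackey Lie algebras $\mathfrak{gl}^M,\mathfrak o^M,\mathfrak{sp}^M$ of a countable-dimensional space, and of the Lie algebra of one-sided generalized Jacobi matrices. No integrability, weight, finite length or continuity assumption is made. First, every module of dimension less than $2^{\aleph_0}$ automatically satisfies the large annihilator condition. Together with a parallel result for weight modules, this proves a conjecture of Penkov and Serganova. Second, the category of all modules satisfying this condition is equivalent to an explicit category of modules over a semidirect product such as $\operatorname{End}(R)\ltimes S^2R$. We deduce a classification of the simple modules in terms of finite-dimensional Lie algebras, and show that the finitely generated modules are noetherian.

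## 1. Introduction

### 1.1. Setting

The ground field is $\mathbb C$. Put $\mathbb N=\{1,2,\dots\}$ and $\mathfrak c=2^{\aleph_0}$. "Countable" includes finite.

Let $V$ and $W$ have bases $e_i$ and $f_i$, $i\in\mathbb N$. Give $R=V\oplus W$ the bilinear form $b=(\ ,\ )$ for which $V$ and $W$ are isotropic, $(e_i,f_j)=\delta_{ij}$ and $(f_j,e_i)=\varepsilon\delta_{ij}$. We treat three types together.

| type | $\varepsilon$ | $\mathfrak l$ | $S$ |
|---|---|---|---|
| gl | $1$ | $\operatorname{End}V\oplus\operatorname{End}W$ | $V\otimes W$ |
| o | $1$ | $\operatorname{End}R$ | $S^2R$ |
| sp | $-1$ | $\operatorname{End}R$ | $\Lambda^2R$ |

We write $vw$ for the image of $v\otimes w$ in $S$, where $v\in V$ and $w\in W$ in type gl. The Mackey Lie algebras $\mathfrak{gl}^M,\mathfrak o^M,\mathfrak{sp}^M$ of [PS] are
$$\mathfrak g=\{x\in\mathfrak l:\ (xv,w)+(v,xw)=0\text{ for all }v,w\in R\}.$$
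In type gl, restriction to $V$ identifies $\mathfrak g$ with the row- and column-finite $\mathbb N\times\mathbb N$ matrices. It contains the Lie algebra $\mathfrak j$ of generalized Jacobi matrices, those with finitely many nonzero diagonals. We also use $\mathfrak q=\mathfrak l\ltimes S$, with $S$ abelian.

Let $R_n$ be the span of $\mathcal B_n=\{e_i,f_i:i\le n\}$, and let $R_n'$ be the span of the other basis vectors. Put
$$J_n=\{x\in\mathfrak l:xR_n=0\},\qquad \mathfrak k_n=\mathfrak g\cap J_n .$$
A $\mathfrak g$-module is **smooth** if each vector is killed by some $\mathfrak k_n$. This is the *large annihilator condition* of [PS]. Smooth modules over $\mathfrak l$ or $\mathfrak q$ are defined using $J_n$, and smooth modules over a subalgebra $\mathfrak a\subset\mathfrak g$ using $\mathfrak a\cap\mathfrak k_n$. For $\operatorname{End}V$ we use the annihilator of $e_1,\dots,e_n$.

### 1.2. Previous results

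Penkov and Serganova [PS] studied the category $\mathbb T_{\mathfrak g}$ of smooth modules of finite length that are integrable over the finitary subalgebra $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ or $\mathfrak{sp}(\infty)$. Its objects are the finite length subquotients of finite sums of tensor powers of $R$. It is equivalent to the Koszul category of Dan-Cohen, Penkov and Serganova [DPS]. Sam and Snowden [SS] describe that category by equivariant modules over $\operatorname{Sym}(S)$.

Later work went in two directions. Chirvasitu, Penkov and Tsanov [C, CP, PT] studied larger tensor categories, generated by algebraic duals. Penkov and Serganova [PS2] studied smooth modules over the finitary algebras that satisfy the conditions of category $\mathcal O$, and showed that the simple ones are highest weight modules.

In all this work, the modules are either built from tensors or assumed to be smooth and to satisfy further conditions. Conjecture 8.3 of [PS] proposes that for integrable modules of finite length, smoothness follows from countable dimension, or from a weight decomposition. To my knowledge this conjecture was open, and no description of general smooth modules, or of the simple ones, was known.

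### 1.3. New results

**Theorem A (automatic smoothness).**

1. *Every module of dimension less than $\mathfrak c$ over $\mathfrak g$, $\mathfrak j$ or $\operatorname{End}V$ is smooth.*
2. *Let $\mathfrak h\subset\mathfrak g$ be maximal among subalgebras that are simultaneously diagonalizable on $R$. Every $\mathfrak g$-module that is a sum of $\mathfrak h$-weight spaces is smooth.*

This proves Conjecture 8.3 of [PS]; see Corollary 3.4.

To describe the smooth modules we need a Laplacian. For $v\in R$ and $\varphi\in R^*$, let $E(v,\varphi)\in\mathfrak l$ be the operator $w\mapsto\varphi(w)v$, replaced in type gl by its block-diagonal part. For $x,y\in\mathfrak l$ put
$${:}xy{:}\;=\;xy-x\circ y\ \in U(\mathfrak l),$$
where $x\circ y\in\mathfrak l$ is the composite operator. This expression is symmetric in $x$ and $y$. Write $\xi^\vee$ for the coordinate functional of a basis vector $\xi$. We obtain a linear map $\Delta_n:S\to U(\mathfrak l)$,
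$$\Delta_n(vw)=\sum_{\xi,\eta\in\mathcal B_n}(\xi,\eta)\;{:}E(v,\xi^\vee)E(w,\eta^\vee){:}\,.$$

A vector $z$ of a smooth $\mathfrak q$-module $N$ is **harmonic** if
$$sz=\Delta_n(s)z\quad\text{for all }s\in S,$$
where $n$ is chosen with $J_nz=0$. We show in §4 that this does not depend on $n$, and that the harmonic vectors form a $\mathfrak g$-submodule $H(N)$. Let $\mathcal C$ be the category of smooth $\mathfrak q$-modules generated by their harmonic vectors.

**Theorem B (all smooth modules).** *The category $\mathcal C$ is closed under submodules, quotients and direct sums. The functor $H$ is an equivalence from $\mathcal C$ to the category of all smooth $\mathfrak g$-modules. For $N\in\mathcal C$, it identifies the $\mathfrak q$-submodules of $N$ with the $\mathfrak g$-submodules of $H(N)$.*

Let $\mathfrak l_n\subset\mathfrak l$ consist of the operators that preserve $R_n$ and kill $R'_n$. Let $S_n\subset S$ be spanned by the $vw$ with $v,w\in R_n$. The finite-dimensional Lie algebra $\mathfrak q_n=\mathfrak l_n\ltimes S_n$ is, in the three types,
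$$(\mathfrak{gl}_n\oplus\mathfrak{gl}_n)\ltimes(\mathbb C^n\otimes\mathbb C^n),\qquad \mathfrak{gl}_{2n}\ltimes S^2\mathbb C^{2n},\qquad \mathfrak{gl}_{2n}\ltimes\Lambda^2\mathbb C^{2n}.$$
Call a vector $z$ of a $\mathfrak q_n$-module harmonic if $sz=\Delta_n(s)z$ for all $s\in S_n$. In type gl, with $s_{ij}=e_if_j$ and matrix units $E_{ij},E'_{ij}$ of the two copies of $\mathfrak{gl}_n$, these equations read
$$s_{ij}z=\sum_{k=1}^nE_{ik}E'_{jk}z\qquad(1\le i,j\le n).$$

**Theorem C (all simple modules).** *A simple $\mathfrak g$-module $M$ has countable dimension if and only if $M^{\mathfrak k_n}\neq0$ for some $n$. For each $n$ there is a bijection between the isomorphism classes of*

- *simple $\mathfrak q_n$-modules $Z$ containing a nonzero harmonic vector, and*
- *simple $\mathfrak g$-modules $M$ with $M^{\mathfrak k_n}\ne0$.*

*It is given by $M=H(L(Z))$. Here $L(Z)$ is the unique simple quotient of $U(\mathfrak q)\otimes_{U(\mathfrak q_n+J_n)}Z$, where $J_n$ kills $Z$. The space $M^{\mathfrak k_n}$ is the space of harmonic vectors of $Z$.*

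**Theorem D (finiteness).** *A finitely generated $\mathfrak g$-module has either countable dimension or dimension $\mathfrak c$. In the first case it is noetherian.*

By Lemma 2.1, the algebras $\mathfrak j$, $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ have the same smooth modules as the corresponding $\mathfrak g$. So Theorems B and C also describe all countable-dimensional $\mathfrak j$-modules. They likewise describe all modules with the large annihilator condition over the three finitary algebras.

Theorem C is a reduction to finite-dimensional Lie algebras, not a list. A list cannot be expected, since the answer contains the simple $\mathfrak{gl}_n$-modules for every $n$ (§7).

**Sources of ideas.** Lemma 3.1 adapts an argument of Dixon, Neumann and Thomas for symmetric groups [DNT]. Lemma 3.2 is the resolvent trick familiar from Dixmier's version of Schur's lemma. The passage from $\mathfrak g$ to $\mathfrak l$ was suggested by Olshanski's holomorphic extensions of unitary representations [O], and the use of $S$ by [SS].

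## 2. Smooth modules

A row- and column-finite operator $x\in\mathfrak l$ has an adjoint $x^*\in\mathfrak l$, defined by $(xv,w)=(v,x^*w)$. Then $\hat x:=x-x^*$ lies in $\mathfrak g$. Conversely, every $x\in\mathfrak g$ is row- and column-finite, with $x^*=-x$. The space $J_n$ is a left ideal under composition, and $\mathfrak l_n$ normalizes it.

If $n'\ge n$ and $xR_n\subset R_{n'}$, then $[J_{n'},x]\subset J_n$. Also $[J_n,S_n]=0$. Hence in any module the vectors killed by some $J_n$ (respectively, some $\mathfrak k_n$) form a submodule. In particular,
$$P_n=U(\mathfrak g)/U(\mathfrak g)\mathfrak k_n\qquad\text{and}\qquad Q_n=U(\mathfrak l)/U(\mathfrak l)J_n$$
are smooth. They have countable dimension by the Poincaré–Birkhoff–Witt theorem (PBW), since $\mathfrak l/J_n$ embeds in $\operatorname{Hom}(R_n,R)$. Every smooth $\mathfrak g$-module is a quotient of a direct sum of modules $P_n$.

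The following lemma is essentially in [PS, §7].

**Lemma 2.1.** *Let $\mathfrak a\subset\mathfrak g$ be a subalgebra with $\mathfrak a+\mathfrak k_n=\mathfrak g$ for all $n$. Then restriction is an isomorphism from the category of smooth $\mathfrak g$-modules to that of smooth $\mathfrak a$-modules.*

*Proof.* Let $m$ be a vector of a smooth $\mathfrak a$-module, killed by $\mathfrak a\cap\mathfrak k_n$. For $x\in\mathfrak g$ put $xm=am$, where $a\in\mathfrak a$ and $a\equiv x$ modulo $\mathfrak k_n$. This is independent of $a$ and $n$, and it is the only possible smooth extension.

Given $x,y\in\mathfrak g$, choose $n'\geq n$ with $xR_n+yR_n\subset R_{n'}$. Choose $a,a'\in\mathfrak a$ congruent to $x,y$ modulo $\mathfrak k_{n'}$. Then $x(ym)=aa'm$ and $y(xm)=a'am$, and $[a,a']\equiv[x,y]$ modulo $\mathfrak k_n$. So we have a $\mathfrak g$-action. By its definition, $\mathfrak a$-homomorphisms commute with it. ∎

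## 3. Automatic smoothness

In this section, products of operators on $R$ are compositions. A cardinal is *small* if it is less than $\mathfrak c$.

We use the following result of [PS, §6]; see also [PT, §2] for type gl.

> **(I)** Every proper ideal of $\mathfrak{gl}^M$ or $\operatorname{End}V$ consists of operators on $V$ of the form scalar plus finite rank. Every proper ideal of $\mathfrak o^M$ or $\mathfrak{sp}^M$ consists of operators of finite rank.

A proper ideal therefore meets the diagonal subalgebra, which has dimension $\mathfrak c$, in a subspace of countable dimension. So no proper ideal has small codimension.

**Lemma 3.1.** *Let $A$ be a subalgebra of small codimension in a Lie algebra that contains a direct product $\Pi=\prod_{k\ge1}\mathfrak a_k$. Then $A\cap\mathfrak a_k$ is an ideal of $\mathfrak a_k$ for some $k$.*

*Proof.* Let $A_k$ be the projection of $A\cap\Pi$ to $\mathfrak a_k$. The space $\Pi/(A\cap\Pi)$ surjects onto $\prod_k\mathfrak a_k/A_k$. An infinite product of nonzero spaces has dimension at least $\mathfrak c$, so $A_k=\mathfrak a_k$ for some $k$. Finally, $A_k$ normalizes $A\cap\mathfrak a_k$. ∎

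**Lemma 3.2.** *Let $K$ have small codimension in a vector space $P$, and let $u\in P$. Let $T$ be an operator on $P$ with $T-\lambda$ invertible for all $\lambda\notin\mathbb Z$. Then $r(T)u\in K$ for some nonzero rational function $r$ without poles in $\mathbb Z$.*

*In particular, if $X\subset\mathbb N$, every ideal of small codimension in the ring $\mathbb C^X$ contains $\mathbb C^{X\setminus F}$ for some finite set $F$.*

*Proof.* The vectors $(T-\lambda)^{-1}u$ are linearly dependent modulo $K$, whereas the rational functions $(\zeta-\lambda)^{-1}$ are linearly independent. For the last statement take $u=1$ and let $T$ be multiplication by the function $i\mapsto i$. The function $r$ has only finitely many zeros. ∎

### 3.1. The Mackey algebras

Let $\mathfrak h$ be the diagonal subalgebra of $\mathfrak g$.

**Proposition 3.3.** *A subalgebra $A\subset\mathfrak g$ contains some $\mathfrak k_n$ in each of the following cases:*

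(α) *$A$ has small codimension;*

(β) *$\mathfrak h$ normalizes $A$, and $\mathfrak g/A$ is a sum of $\mathfrak h$-weight spaces.*

*Proof.* For $X\subset\mathbb N$, let $R_X$ be spanned by the $e_i,f_i$ with $i\in X$. Let $\mathfrak g(X)$ and $\mathfrak h(X)$ consist of the elements of $\mathfrak g$ and $\mathfrak h$ supported on $R_X$. If $X$ is infinite, then $\mathfrak g(X)\cong\mathfrak g$. Define $t\in\mathfrak h$ by $te_i=ie_i$ and $tf_i=-if_i$.

*Step 1: $A$ contains $\mathfrak g(X)$ for some infinite $X$ with infinite complement.*

Partition $\mathbb N$ into infinite sets $X_1,X_2,\dots$. Then $\prod_k\mathfrak g(X_k)\subset\mathfrak g$. In case (α), Lemma 3.1 and (I) give $\mathfrak g(X_k)\subset A$ for some $k$.

For case (β), we first show that $[\mathfrak h,\mathfrak g]$ generates $\mathfrak g$. If $x\in\mathfrak g$ has zero diagonal, divide its entries by the corresponding differences of eigenvalues of $t$. This gives $y$ with $[t,y]=x$, and then also $[t,\hat y/2]=x$. Thus $\mathfrak g=\mathfrak h+[\mathfrak h,\mathfrak g]$, so the subalgebra generated by $[\mathfrak h,\mathfrak g]$ is an ideal. It contains all elements with zero diagonal, so it equals $\mathfrak g$ by (I).

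Now suppose that no $\mathfrak g(X_k)$ lies in $A$. Then there are $h_k\in\mathfrak h(X_k)$ and $x_k\in\mathfrak g(X_k)$ with $y_k=[h_k,x_k]\notin A$. Put $x=\sum_kx_k$. In $\mathfrak g/A$, all the vectors $\bar y_k=h_k\bar x$ lie in the finite-dimensional $\mathfrak h$-module generated by $\bar x$. Since $h_k$ acts diagonalizably, $h_k\bar y_k\neq0$. Also $h_l\bar y_k=0$ for $l\ne k$. So the $\bar y_k$ are linearly independent, a contradiction.

*Step 2: the off-diagonal blocks.*

Fix $X$ as in Step 1 and put $Y=\mathbb N\setminus X$. Let $\operatorname{Mat}(Y,X)$ be the space of row- and column-finite $a\in\mathfrak l$ that map $R_Y$ into $R_X$ and kill the other basis vectors. We use the same notation for other pairs of disjoint sets. Put
$$K=\{a\in\operatorname{Mat}(Y,X):\hat a\in A\}.$$
Let $t_Y$ be the part of $t$ supported on $R_Y$. For $x\in\mathfrak g(X)$ and $a\in\operatorname{Mat}(Y,X)$,
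$$[x,\hat a]=\widehat{xa},\qquad [t_Y,\hat a]=-\widehat{at}.$$
In particular, $K$ is stable under left multiplication by $\mathfrak g(X)$.

Split $X$ into infinite sets $X'$ and $X''$. Let $u\in\operatorname{Mat}(Y,X')$ be induced by a bijection $Y\to X'$. There is a nonzero rational function $r$, without integer poles, such that $u\,r(t)\in K$. In case (α) this is Lemma 3.2. In case (β) it holds with a polynomial $r$, because $t_Y$ acts locally finitely on $\mathfrak g/A$.

The operator $r(t)$ is invertible on $R_{Y'}$ for some cofinite $Y'\subset Y$. Given $a\in\operatorname{Mat}(Y',X'')$, put $c=a\,r(t)^{-1}u^*\in\operatorname{Mat}(X',X'')$, taking the inverse on $R_{Y'}$ and zero elsewhere. Then
$$a=\hat c\,u\,r(t)\in K.$$
So $\operatorname{Mat}(Y',X'')\subset K$. In particular, $K$ contains an operator $u'$ induced by a bijection $Y'\to X''$. Repeating the argument with $u'$ and $r=1$ gives $\operatorname{Mat}(Y',X')\subset K$. Hence $\operatorname{Mat}(Y',X)\subset K$.

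*Step 3: the remaining block.*

For $x\in\mathfrak g(Y')$ we have
$$[\widehat{u'},\widehat{u'x}]\equiv -u'^*u'x+x^*u'^*u'=-2x\pmod{\mathfrak g(X)}.$$
So $\mathfrak g(Y')\subset A$, and therefore $\mathfrak g(X\cup Y')\subset A$. The set $X\cup Y'$ is cofinite. ∎

**Proof of Theorem A for $\mathfrak g$.** Let $A$ be the annihilator of a vector $m\in M$. Then $\mathfrak g/A$ embeds in $M$, so (1) follows from case (α).

If $m$ is an $\mathfrak h$-weight vector, then $\mathfrak h$ normalizes $A$, and the embedding is $\mathfrak h$-equivariant up to a shift of weights. So case (β) proves (2) for the diagonal subalgebra.

Now let $\mathfrak h$ be any maximal diagonalizable subalgebra. Its weight spaces in $R$ of opposite weights are nondegenerately paired, and all other pairs are orthogonal. Nondegenerately paired spaces of countable dimension have dual bases [M]. In types o and sp, the zero weight space is an orthogonal sum of hyperbolic planes and, in type o, at most one line.

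Thus $R$ has a basis of weight vectors of the form used in §1.1, possibly with one extra nonisotropic vector $v_0$ orthogonal to the others. By maximality, $\mathfrak h$ is the full diagonal subalgebra in this basis. Apply the case just proved, to $\mathfrak o^M(v_0^\perp)$ if $v_0$ is present. It shows that every vector of $M$ is killed by the annihilator in $\mathfrak g$ of some finite-dimensional subspace of $R$. Hence $M$ is smooth. ∎

**Corollary 3.4** (Conjecture 8.3 of [PS]). *Let $M$ be a $\mathfrak g$-module of finite length that is integrable over the finitary subalgebra. The following are equivalent:*

(a) *$M\in\mathbb T_{\mathfrak g}$;*

(b) *$M$ has countable dimension;*

(c) *$M$ is a weight module for some maximal diagonalizable subalgebra;*

(d) *$M$ is a weight module for every such subalgebra.*

*Proof.* Under the hypotheses, (a) means that $M$ is smooth. So Theorem A gives (b)⇒(a) and (c)⇒(a). Objects of $\mathbb T_{\mathfrak g}$ are subquotients of finite sums of copies of the tensor algebra of $R$ [PS, §7.3]. This gives (a)⇒(b) and (a)⇒(d). Finally, (d)⇒(c) is clear. ∎

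### 3.2. Proof of Theorem A for $\operatorname{End}V$

Let $A\subset\operatorname{End}V$ be a subalgebra of small codimension, and write $V_X=V\cap R_X$. As in Step 1, $A\supset\operatorname{End}V_X$ for some infinite $X$ with infinite complement $Y$. Let $u:V_Y\to V_X$ be induced by a bijection.

The space $A\cap\operatorname{Hom}(V_Y,V_X)$ is stable under left multiplication by $\operatorname{End}V_X$. The space $A\cap\operatorname{Hom}(V_X,V_Y)$ is stable under right multiplication by $\operatorname{End}V_X$. By Lemma 3.2, they contain elements $u\,r(t)$ and $r'(t)u^{-1}$ respectively, with $r,r'\neq0$. So they contain $\operatorname{Hom}(V_{Y'},V_X)$ and $\operatorname{Hom}(V_X,V_{Y'})$ for some cofinite $Y'\subset Y$. Taking commutators gives $\operatorname{End}V_{Y'}\subset A$.

Thus $A\supset\operatorname{End}V'$, where $V'=V\cap R'_n$ for some $n$. As an $\operatorname{End}V'$-module, $\operatorname{Hom}(V',V\cap R_n)$ is a sum of $n$ copies of the simple module $(V')^*$, which has dimension $\mathfrak c$. It therefore has no proper submodule of small codimension, and so it lies in $A$. Hence $A$ contains every operator that kills $e_1,\dots,e_n$. Apply this to annihilators of vectors. ∎

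### 3.3. Proof of Theorem A for $\mathfrak j$

Let $A\subset\mathfrak j$ be a subalgebra of small codimension. For $X\subset\mathbb N$ put
$$\mathfrak n^+(X)=\prod_{i\in X}\mathbb CE_{i,i+1},\qquad \mathfrak n^-(X)=\prod_{i\in X}\mathbb CE_{i+1,i}.$$
Call $X$ *good* if both spaces $\mathfrak n^\pm(X\setminus F)$ lie in $A$ for some finite $F$. Good sets include the finite sets and are closed under subsets and finite unions. Call $X$ *sparse* if it lies in one residue class modulo $3$. Call an ultrafilter on $\mathbb N$ *bad* if it contains no good set. Bad ultrafilters are nonprincipal.

*There are only finitely many bad ultrafilters.* Otherwise infinitely many of them contain the same sparse set. Split this set into two pieces, each belonging to a bad ultrafilter. Keep a piece that belongs to infinitely many, set the other aside, and repeat. This produces disjoint sets $X_1,X_2,\dots$, none good, with sparse union.

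The spaces $\mathfrak n^\pm(X_k)$ generate a subalgebra $\mathfrak a_k\cong\mathfrak{sl}_2\otimes\mathbb C^{X_k}$, and $\prod_k\mathfrak a_k\subset\mathfrak j$. By Lemma 3.1, some $A\cap\mathfrak a_k$ is an ideal of $\mathfrak a_k$. Then the spaces $A\cap\mathfrak n^\pm(X_k)$ are ideals of small codimension in $\mathbb C^{X_k}$. By Lemma 3.2, $X_k$ is good, a contradiction.

*The set $\mathbb N$ is good.* Otherwise a bad ultrafilter exists. Its translates by $0,1,2,\dots$ are distinct, as one sees from residue classes. So there is a bad ultrafilter $\mathcal U$ whose translate $\mathcal U+1$ is not bad. Choose a sparse $X\in\mathcal U$ with $\mathfrak n^\pm(X+1)\subset A$. Then $A$ contains all the elements
$$\sum_{i\in X}c_i(E_{i+1,i+1}-E_{i+2,i+2}).$$
Such an element acts on $\mathfrak n^\pm(X)\cong\mathbb C^X$ as multiplication by $\mp(c_i)$. So the spaces $A\cap\mathfrak n^\pm(X)$ are again ideals of small codimension in $\mathbb C^X$. Hence $X$ is good, a contradiction.

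Thus $A\supset\mathfrak n^\pm(\{i>n\})$ for some $n$. These two spaces generate $\mathfrak j\cap\mathfrak k_n$. Indeed, the main diagonal is obtained from
$$\Big[\sum_{i>n}E_{i,i+1},\sum_{i>n}c_iE_{i+1,i}\Big]=\sum_{i>n}(c_i-c_{i-1})E_{ii}\qquad(c_n=0).$$
The upper diagonals are obtained inductively from
$$\Big[\sum_ic_iE_{i,i+k},\sum_iE_{i+k,i+k+1}\Big]=\sum_ic_iE_{i,i+k+1},$$
where $i>n$ runs through one residue class modulo $k+2$. The lower diagonals are obtained by transposition. Applying this to annihilators of vectors completes the proof of Theorem A. ∎

## 4. The Laplacian

From now on, juxtaposition is the product in the enveloping algebra, and $\circ$ is composition. Let $L$ be a smooth $\mathfrak l$-module.

**Lemma 4.1.** $L^{\mathfrak k_n}=L^{J_n}$.

*Proof.* It suffices to show that $\mathfrak k_n$ and $J_{n'}$ generate $J_n$ whenever $n'>n$. Modulo $J_{n'}$, every element of $J_n$ is an operator $a$ that kills $R_n$ and $R'_{n'}$. Let $u$ send $e_i,f_i$ to $e_{i+n'},f_{i+n'}$ for $n<i\le n'$, and kill the other basis vectors. Then $\hat u\in\mathfrak k_n$ and $u^*\in J_{n'}$, and
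$$[a\circ u^*,\hat u]=a-\hat u\circ a\circ u^*.$$
Both $a\circ u^*$ and $\hat u\circ a\circ u^*$ lie in $J_{n'}$. ∎

**Lemma 4.2.** *Let $i,j,k,l>n$ be distinct. As $J_n$-modules, $S$ is generated by $e_if_j$, and $S\otimes S$ is generated by $e_if_j\otimes e_kf_l$.*

*Proof.* Call $v_1\otimes\dots\otimes v_d$ *independent* if its factors are linearly independent modulo $R_n$. In type gl, each position is required throughout to lie in a prescribed one of $V$ and $W$. We show that any independent tensor generates all tensors.

An element of $J_n$ can send one factor of an independent tensor to any permitted vector and kill the other factors. So we can pass from one independent tensor to any other: first replace the factors one at a time by distinct basis vectors $z_1,\dots,z_d$ of very large index, and then by the desired factors. Finally, an arbitrary pure tensor is a linear combination of independent ones, as one sees by writing its factors as $(v_r+z_r)-z_r$. ∎

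For an $\varepsilon$-symmetric form $\beta$ on $R$ and $z\in L^{J_n}$, put
$$\Delta^\beta(vw)z=\sum_{\xi,\eta\in\mathcal B_n}\beta(\xi,\eta)\;{:}E(v,\xi^\vee)E(w,\eta^\vee){:}\;z .$$
If $y\in J_n$, then ${:}xy{:}\,z=0$, because $x\circ y\in J_n$. By symmetry the same holds if $x\in J_n$. So enlarging $n$ does not change the sum, and $\Delta^\beta(s)$ is a well-defined operator on $L$. It commutes with $\mathfrak l$-homomorphisms and preserves $\mathfrak l$-submodules. We write $\Delta=\Delta^b$. On $L^{J_n}$ it agrees with $\Delta_n$.

For $a\in\mathfrak l$ put $(a\cdot\beta)(v,w)=-\beta(av,w)-\beta(v,aw)$. Then
$$[a,\Delta^\beta(s)]=\Delta^\beta(a\cdot s)+\Delta^{a\cdot\beta}(s).\tag{1}$$
To check this, note that for a fixed pair $v,w$ the defining formula makes sense for any bilinear form $\beta$. For $\beta=\varphi\otimes\psi$ it gives ${:}E(v,\varphi)E(w,\psi){:}$. In that case (1) holds because $E$ and the normal product are $\mathfrak l$-equivariant. On a given vector, both sides of (1) depend only on the restriction of $\beta$ to some $R_{n'}$. There $\beta$ agrees with a finite sum of forms $\varphi\otimes\psi$, which proves (1).

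If $a\in J_n$, then $a\cdot b$ vanishes on $R_n$. So (1) gives:
$$\text{for }z\in L^{J_n},\text{ the map }S\to L,\ s\mapsto\Delta(s)z,\text{ is }J_n\text{-equivariant}.\tag{2}$$

The next computation recovers the action of $\mathfrak l$ from Laplacians and the action of $\mathfrak g$. Put $\kappa=1$ in type gl, and $\kappa=2$ in types o and sp.

**Lemma 4.3.** *If $z\in L^{J_n}$, $a\in\mathfrak l_n$ and $i,j>n$, then*
$$\Delta^{a\cdot b}(e_if_j)z\in-\kappa\,\delta_{ij}\,az+U(\mathfrak g)z .$$

*Proof.* For $\xi,\eta\in\mathcal B_n$ put $x_\xi=E(e_i,\xi^\vee)$ and $y_\eta=E(f_j,\eta^\vee)$. These operators map $R_n$ into $R'_n$ and kill $R'_n$. Hence $x_\xi\circ y_\eta=0$, and $x_\xi^*,y_\eta^*\in J_n$. It follows that
$${:}x_\xi y_\eta{:}\,z=\hat x_\xi y_\eta z+x_\xi^*y_\eta z=\hat x_\xi\hat y_\eta z+(x_\xi^*\circ y_\eta)z .$$
Put $\beta=a\cdot b$. Then $\Delta^\beta(e_if_j)z\in Tz+U(\mathfrak g)z$, where
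$$T=\sum_{\xi,\eta}\beta(\xi,\eta)\,x_\xi^*\circ y_\eta .$$
We have $\beta(v,w)=-(v,(a+a^*)w)$, and this vanishes if either argument lies in $R'_n$.

In types o and sp,
$$(v,Tw)=\sum_{\xi,\eta}\beta(\xi,\eta)(x_\xi v,y_\eta w)=\delta_{ij}\beta(v,w),$$
so $T=-\delta_{ij}(a+a^*)$.

In type gl, let $\pi_V,\pi_W$ be the projections onto $V$ and $W$. The same calculation gives $(v,Tw)=\delta_{ij}\beta(\pi_Vv,\pi_Ww)$. So $T=-\delta_{ij}(a+a^*)\circ\pi_W$. Note that $\pi_W^*=\pi_V$.

In all types, $T+T^*=-\kappa\delta_{ij}(a+a^*)$. This says that $T+\kappa\delta_{ij}a\in\mathfrak g$. ∎

## 5. Proof of Theorem B

On a smooth $\mathfrak q$-module $N$, put $\partial(s)=s-\Delta(s)$. Then $H(N)$ is the common kernel of the operators $\partial(s)$. By (1),
$$\partial(s)\,a=a\,\partial(s)-\partial(a\cdot s)+\Delta^{a\cdot b}(s)\qquad(a\in\mathfrak l).\tag{3}$$
Since $\mathfrak g$ kills $b$, the space $H(N)$ is a smooth $\mathfrak g$-submodule.

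**Proposition 5.1.** *Let $M\subset H(N)$ be a $\mathfrak g$-submodule. Then $N'=U(\mathfrak l)M$ is a $\mathfrak q$-submodule, and:*

(a) *$H(N')=M$;*

(b) *every nonzero $\mathfrak q$-submodule of $N'$ meets $M$ nontrivially.*

*Proof.* For $m\in M$ we have $sm=\Delta(s)m\in N'$. Since $[\mathfrak l,S]\subset S$, the space $N'$ is $\mathfrak q$-stable.

Let $F_k$ be the span of the vectors $a_1\cdots a_lm$ with $l\le k$, $a_r\in\mathfrak l$ and $m\in M$. Put $F_{-1}=0$. Each $F_k$ is $\mathfrak g$-stable, and $F_0=M$. We claim that for $z\in F_k$ and all sufficiently large $i,j$,
$$\partial(e_if_j)z\equiv-\kappa\,k\,\delta_{ij}\,z\pmod{F_{k-1}}.\tag{4}$$

By linearity and induction on $k$, it suffices to treat $z=a_1\cdots a_km$. By smoothness, each $a_r$ can be replaced by a finite matrix without changing $z$. So we may assume that $J_nm=0$ and that all $a_r$ lie in $\mathfrak l_n$. Let $s=e_if_j$ with $i,j>n$. Then $a_r\cdot s=0$ and $\partial(s)m=0$, so (3) gives
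$$\partial(s)z=\sum_{r=1}^k a_1\cdots a_{r-1}\,\Delta^{a_r\cdot b}(s)\,a_{r+1}\cdots a_km .$$
The vector $a_{r+1}\cdots a_km$ is killed by $J_n$ and lies in the $\mathfrak g$-module $F_{k-r}$. By Lemma 4.3, each summand is congruent to $-\kappa\delta_{ij}z$ modulo $F_{k-1}$. This proves (4).

(a) If $z\in F_k$ is harmonic and $k\geq1$, then (4) with $i=j$ gives $z\in F_{k-1}$. By descent, $z\in M$.

(b) Let $K$ be a nonzero submodule, and choose $0\ne z\in K\cap F_k$ with $k$ minimal. Choose $n$ with $J_nz=0$. For large $i\neq j$, (4) gives
$$\partial(e_if_j)z\in K\cap F_{k-1}=0.$$
By (2), the map $s\mapsto\partial(s)z$ is $J_n$-equivariant. By Lemma 4.2 it therefore vanishes. So $z$ is harmonic, and $z\in M$ by (a). ∎

**Proposition 5.2.** *The $\mathfrak l$-action on $Q_n$ extends to a $\mathfrak q$-action for which the generator $1$ is harmonic. For this action, $H(Q_n)\cong P_n$.*

*Proof.* By (2), the map $s\mapsto\Delta(s)1$ is a $J_n$-invariant vector of the $\mathfrak l$-module $\operatorname{Hom}_{\mathbb C}(S,Q_n)$. It defines an $\mathfrak l$-homomorphism $Q_n\to\operatorname{Hom}_{\mathbb C}(S,Q_n)$. Equivalently, we have an $\mathfrak l$-equivariant map $S\otimes Q_n\to Q_n$, written $s\otimes z\mapsto sz$, with $s1=\Delta(s)1$.

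We must show that $s(s'z)=s'(sz)$. The vectors $z$ for which this holds for all $s,s'$ form an $\mathfrak l$-submodule, so we may take $z=1$. The difference is then a $J_n$-equivariant function of $s\otimes s'$. By Lemma 4.2, we may take $s=e_if_j$ and $s'=e_kf_l$ with distinct indices greater than $n$.

The elements $\Delta_n(s)$ and $\Delta_n(s')$ are then polynomials in operators $E(v,\xi^\vee)$ with $v\in R'_n$ and $\xi\in\mathcal B_n$. These operators commute with each other. They kill $s$ and $s'$, so they also commute with the actions of $s$ and $s'$. Therefore
$$s(s'1)=\Delta_n(s')\,s1=\Delta_n(s')\Delta_n(s)1=\Delta_n(s)\Delta_n(s')1=s'(s1).$$

Thus $Q_n$ is a $\mathfrak q$-module. Proposition 5.1(a) gives $H(Q_n)=U(\mathfrak g)1$. Since $\mathfrak g/\mathfrak k_n\to\mathfrak l/J_n$ is injective, PBW shows that $P_n\to Q_n$ is injective. ∎

**Proof of Theorem B.** Closure of $\mathcal C$ under quotients and direct sums is clear.

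*Submodules.* Let $N\in\mathcal C$ and $M=H(N)$, so that $N=U(\mathfrak l)M$. For a submodule $K\subset N$, put $K_0=U(\mathfrak l)(K\cap M)$. In $N/K_0$, the submodule $K/K_0$ meets the image of $M$ trivially. Proposition 5.1(b) gives $K=K_0$. Hence $K\in\mathcal C$. Together with Proposition 5.1(a), this shows that
$$K\mapsto K\cap M\qquad\text{and}\qquad M'\mapsto U(\mathfrak l)M'$$
are inverse bijections between the two lattices of submodules.

*Full faithfulness.* The functor $H$ is faithful because $H(N)$ generates $N$. Let $\varphi:H(N_1)\to H(N_2)$ be a $\mathfrak g$-homomorphism, with graph $\Gamma\subset H(N_1\oplus N_2)$. The first projection $U(\mathfrak l)\Gamma\to N_1$ is surjective. Its kernel meets $\Gamma$ trivially, so it is zero by Proposition 5.1(b). Hence $U(\mathfrak l)\Gamma$ is the graph of a $\mathfrak q$-homomorphism extending $\varphi$.

*Essential surjectivity.* Write a smooth $\mathfrak g$-module as $P/M'$, where $P$ is a direct sum of modules $P_n$. Let $Q$ be the corresponding sum of modules $Q_n$, so that $H(Q)=P$. Put $K=U(\mathfrak l)M'$. By Proposition 5.1(a), $K\cap P=M'$. So $P/M'$ embeds in $H(Q/K)$ and generates $Q/K$. Applying Proposition 5.1(a) again gives $H(Q/K)=P/M'$. ∎

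## 6. Simple modules and noetherianity

Fix $n$, and let $p_n\in J_n$ be the projection onto $R'_n$ along $R_n$. The eigenspaces of $\operatorname{ad}p_n$ give a grading
$$\mathfrak q=\mathfrak q^{-1}\oplus\mathfrak q^0\oplus\mathfrak q^1\oplus\mathfrak q^2 .$$
Let $\mathfrak l'\subset\mathfrak l$ consist of the operators that kill $R_n$ and preserve $R'_n$. Then $\mathfrak q^0=\mathfrak q_n\oplus\mathfrak l'$ as Lie algebras, and $J_n=\mathfrak q^{-1}\oplus\mathfrak l'$. Put $\mathfrak q^+=\mathfrak q^1\oplus\mathfrak q^2$. By PBW,
$$U(\mathfrak q)=U(\mathfrak q^+)\,U(\mathfrak q_n)\,U(J_n).\tag{5}$$

**Proof of Theorem C.** A module of countable dimension is smooth by Theorem A. Conversely, a simple module with $M^{\mathfrak k_n}\neq0$ is a quotient of $P_n$, so it is smooth and has countable dimension. This proves the first assertion.

*Simple $\mathfrak q$-modules.* Let $Z$ be a simple $\mathfrak q_n$-module. The induced module in the theorem is smooth. By (5), it is graded by the eigenvalues $0,1,2,\dots$ of $p_n$, and its degree zero part is $Z$. Every submodule is graded, and every proper submodule lies in positive degrees. So there is a unique simple quotient $L(Z)$. Since $p_n\in J_n$, we have $L(Z)^{J_n}=Z$.

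Conversely, let $N$ be a simple $\mathfrak q$-module with $Z=N^{J_n}\neq0$. For any nonzero $\mathfrak q_n$-submodule $Z'\subset Z$, (5) gives $N=U(\mathfrak q^+)Z'$. Hence $Z\subset\ker p_n=Z'$. So $Z$ is simple and $N\cong L(Z)$.

*The two meanings of "harmonic" agree on $Z$.* One direction is immediate. For the other, let $z\in Z$ satisfy $\partial(s)z=0$ for all $s\in S_n$. By (2), the map $s\mapsto\partial(s)z$ is $J_n$-equivariant. In particular it commutes with $p_n$. Since $S_n$ is the degree zero part of $S$, the image of this map is a $J_n$-stable subspace of $L(Z)$ lying in positive degrees. By (5), it generates a proper submodule, so it is zero. Thus $z\in H(L(Z))$.

*Conclusion.* By Theorem B, $H$ gives a bijection from simple smooth $\mathfrak q$-modules with a nonzero harmonic vector to simple smooth $\mathfrak g$-modules. By Lemma 4.1,
$$H(N)^{\mathfrak k_n}=H(N)\cap N^{J_n}.$$
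So $H(N)^{\mathfrak k_n}\ne0$ exactly when $N\cong L(Z)$ for a simple $Z$ containing a nonzero harmonic vector. In that case $H(N)^{\mathfrak k_n}$ is the space of harmonic vectors of $Z$. ∎

The parameters for different $n$ are related explicitly. If $M$ corresponds to $Z$ at level $n$, then at level $n+1$ it corresponds to $L(Z)^{J_{n+1}}$. By the same grading argument, this is the unique simple quotient of the $\mathfrak q_{n+1}$-module induced from $Z$ along $\mathfrak q_n+(J_n\cap\mathfrak l_{n+1})$.

The argument for simple $\mathfrak q$-modules also applies to $\operatorname{End}V$, with $S$ omitted. With Theorem A, it shows that the simple countable-dimensional $\operatorname{End}V$-modules are exactly the modules $L(Z)$, where $Z$ is a simple $\mathfrak{gl}_n$-module for some $n$.

**Proof of Theorem D.** A finitely generated module has dimension at most $\dim U(\mathfrak g)=\mathfrak c$. If its dimension is smaller, it is smooth by Theorem A. It is then a quotient of a finite sum of modules $P_n$, and so has countable dimension.

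It remains to show that $P_n$ is noetherian. By Theorem B and Proposition 5.2, it suffices to show that $Q_n$ is a noetherian $\mathfrak l$-module.

Put $\mathfrak l^1=\mathfrak l\cap\mathfrak q^1$. This is an abelian subalgebra of operators $R_n\to R'_n$. By PBW,
$$Q_n=\operatorname{Sym}(\mathfrak l^1)\otimes U(\mathfrak l_n),$$
and $\mathfrak l'$ acts on the first factor only. By the Cauchy formula, $Q_n$ is a direct sum of simple $\mathfrak l'$-modules. In types o and sp these are Schur modules $\mathbb S_\lambda(R'_n)$, where $\lambda$ has at most $2n$ rows. In type gl they are $\mathbb S_\lambda(V\cap R'_n)\otimes\mathbb S_\mu(W\cap R'_n)$, where $\lambda$ and $\mu$ have at most $n$ rows.

Because of these bounds, $p_{2n}\in\mathfrak l'$ has nonzero kernel on each such simple module. Hence every $\mathfrak l$-submodule $K\subset Q_n$ is generated by its intersection with
$$\ker p_{2n}=\operatorname{Sym}(\mathfrak l^1\cap\mathfrak l_{2n})\otimes U(\mathfrak l_n)=U(\mathfrak l_{2n})1 .$$
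This space is a cyclic module over the noetherian ring $U(\mathfrak l_{2n})$. So every ascending chain of submodules $K$ stabilizes. ∎

## 7. Examples and sharpness

**Tensor modules.** Let $S$ act by zero on $R^{\otimes d}$, or on $V^{\otimes d}\otimes W^{\otimes d'}$ in type gl. The operator $\Delta(vw)$ is the sum of the operations that contract two factors and insert $v,w$ in their places. Taking for $v,w$ distinct basis vectors of large index shows that the harmonic tensors are exactly the traceless ones. So the functor $H$ extends Weyl's construction of the simple tensor modules.

**Every simple $\mathfrak{gl}_n$-module occurs.** In type gl, let $Z$ be any simple module over the first copy of $\mathfrak{gl}_n$. Let the second copy and $S_n$ act by zero. Every vector of $Z$ is then harmonic. Theorem C gives a simple countable-dimensional $\mathfrak{gl}^M$-module $M$ with $M^{\mathfrak k_n}=Z$.

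**The action of $S$ is needed, even for simple modules.** In type gl, map $\mathfrak q_3$ to the Weyl algebra in variables $x_1,x_2,x_3,y_1,y_2,y_3$ by
$$E_{ij}\mapsto x_i\partial_{x_j},\qquad E'_{ij}\mapsto y_i\partial_{y_j},\qquad s_{ij}\mapsto x_iy_j .$$
Take the nonzero Weyl algebra module generated by a vector $u$ with relations
$$x_1u=y_2u=u,\qquad \partial_{x_2}u=\partial_{y_1}u=0,\qquad \partial_{x_3}u=\partial_{y_3}u=u .$$
Then $\sum_k\partial_{x_k}\partial_{y_k}u=u$, so $u$ is harmonic. Also $s_{12}u=u$. Any simple quotient $Z$ of $U(\mathfrak q_3)u$ therefore contains a nonzero harmonic vector, and $S_3Z\ne0$. By Theorem B, the simple module $H(L(Z))$ is not of the form $H(N)$ with $SN=0$. It cannot be obtained by taking traceless vectors in any smooth $\mathfrak l$-module.

**The bound in Theorem A is sharp.** The adjoint module of $\mathfrak g$ has dimension $\mathfrak c$. It is not smooth, because no $\mathfrak k_n$ centralizes the diagonal element $t$.
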